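\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[top=3.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\zd}{ZD_{\pm}[u_0]}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Zero dispersion limit of (CM) by factorization]{A short proof of the zero dispersion formula for the Calogero--Moser derivative NLS equation}
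\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Badreddine's description of the weak zero--dispersion limit of the Calogero--Moser derivative NLS equation
\[
i\p_tu+\p_x^2u\pm2D\Pi(|u|^2)u=0\,,\qquad x\in\R\,,
\]
by the branches of the multivalued Burgers solution. One scalar Wiener--Hopf factorization shows that, for every $u_0\in L^2_+(\R)\cap L^\infty(\R)$, the limit equals $u_0$ times the exponential of a Cauchy integral. The formula with branches is the boundary value of this identity. The proof uses no rational data, complex characteristics or determinants, and the only smoothness it requires is $|u_0|^2\in C^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the \textit{Calogero--Moser derivative nonlinear Schr\"odinger equation}
\begin{equation}\label{CM}\tag{CM}
i\p_tu+\p_x^2u\pm2D\Pi(|u|^2)u=0\,,\qquad x\in\R\,.
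\end{equation}
Here $D=-i\p_x$, and the Szeg\H{o} projector $\Pi$ maps $L^2(\R)$ orthogonally onto the Hardy space
\[
L^2_+=\{f\in L^2(\R)\,;\ \operatorname{supp}\widehat f\subseteq[0,+\infty)\}\,,\qquad \widehat f(\xi)=\int_\R \e^{-ix\xi}f(x)\dd x\,.
\]
Its kernel is $L^2_-=\{\bar f\,;\,f\in L^2_+\}$, and we put $H^s_\pm=H^s(\R)\cap L^2_\pm$. Elements of $L^2_+$ are identified with their holomorphic extensions to $\C_+=\{\im z>0\}$, so that
\begin{equation}\label{Cauchy}
\Pi f(z)=\frac1{2\pi i}\int_\R\frac{f(y)}{y-z}\dd y\,,\qquad f\in L^2(\R)\,,\ z\in\C_+\,.
\end{equation}
In \eqref{CM} and the formulas derived from it, upper signs refer to the focusing equation and lower signs to the defocusing one.

The defocusing equation is an envelope model for internal waves \cite{Pe95}. G\'erard and Lenzmann \cite{GL22} developed the Cauchy theory in $H^k_+$, $k\geq1$. Killip, Laurens and Vi\c{s}an \cite{KLV23} proved global well--posedness in $L^2_+$, for mass less than $2\pi$ in the focusing case, together with an explicit formula for the solution. At larger mass, focusing solutions can blow up in finite time \cite{KKK24}.

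\medskip
The zero--dispersion problem asks for the weak limit, as $\eps\to0^+$, of the solution of
\begin{equation}\label{CMeps}\tag{CM--$\eps$}
i\p_tu^\eps+\eps\,\p_x^2u^\eps\pm2D\Pi(|u^\eps|^2)u^\eps=0\,,\qquad u^\eps|_{t=0}=u_0\,.
\end{equation}
For $\eps=0$, the density $v=|u|^2$ formally obeys the Burgers equation $\p_tv=\pm2v\,\p_xv$, whose characteristics are the lines $x=y\mp2t|u_0(y)|^2$. Badreddine \cite{Ba24} identified the limit at all times, including those at which these lines have crossed. Our purpose is to give a direct proof of her results.

As in her proof, $u^\eps$ denotes the function given by the rescaled explicit formula, see \eqref{U} below. In the defocusing case it is the global solution of \eqref{CMeps}. In the focusing case it is defined for all times, and it equals the solution for as long as the latter exists (Remark~\ref{Rq focusing}). The first statement is \cite[Theorem~1.1]{Ba24}; the operators in it are defined in Section~\ref{sec2}.

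\begin{theorem}\label{th existence}
Let $u_0\in L^2_+\cap L^\infty$ and $t\in\R$. As $\eps\to0^+$, $u^\eps(t)$ converges weakly in $L^2$ to a function $\zd(t)\in L^2_+$ such that $\|\zd(t)\|_{L^2}\leq\|u_0\|_{L^2}$ and
\begin{equation}\label{resolvent formula}
\zd(t,z)=\Big[\big(\Id\mp2t\,T_{u_0}T_{\bar u_0}(X^*-z)^{-1}\big)^{-1}u_0\Big](z)\,,\qquad z\in\C_+\,.
\end{equation}
If $u_0^n\in L^2_+\cap L^\infty$ tends to $u_0$ in $L^2$, then $ZD_\pm[u_0^n](t)\rightharpoonup\zd(t)$ weakly in $L^2$, uniformly for $t$ in bounded sets.
\end{theorem}

The main result is the following. In \cite[Theorem~1.2]{Ba24} it is stated for $u_0\in L^2_+\cap C^1$ vanishing at infinity, with $u_0'\in L^\infty$. Such data satisfy our hypotheses.

\begin{theorem}\label{th branches}
Let $u_0\in L^2_+\cap L^\infty$ be such that $|u_0|^2\in C^1(\R)$, and let $t\in\R$. For almost every $x\in\R$, the real roots of
\begin{equation}\label{char}
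y\mp2t|u_0(y)|^2=x
\end{equation}
are simple and odd in number, say $y_0<\dots<y_{2\ell}$, and
\begin{equation}\label{branch formula}
\zd(t,x)=\e^{i\varphi(t,x)}\Big(\mp i\,\frac{|t|}{t}\Big)^{\ell}\,\prod_{k=0}^{2\ell}|u_0(y_k)|^{(-1)^k}\,,
\end{equation}
with the phase given by the absolutely convergent integral
\[
\varphi(t,x)=\arg u_0(x)+\frac1{2\pi}\int_0^{+\infty}\log\left(\frac{s\mp2t|u_0(x+s)|^2}{-s\mp2t|u_0(x-s)|^2}\,\prod_{k=0}^{2\ell}\frac{x-s-y_k}{x+s-y_k}\right)\frac{\mathrm{d}s}{s}\,.
\]
(When $t=0$ one has $\ell=0$, and the middle factor in \eqref{branch formula} is read as $1$.)
\end{theorem}

\begin{Rq}
The proof rests on the identity
\begin{equation}\label{closed formula}
\zd(t,z)=u_0(z)\exp\left(-\frac1{2\pi i}\int_\R\Log\Big(1\mp\frac{2t|u_0(y)|^2}{y-z}\Big)\frac{\mathrm{d}y}{y-z}\right),\qquad z\in\C_+\,,
\end{equation}
where $\Log$ is the principal logarithm. It holds for every $u_0\in L^2_+\cap L^\infty$ and appears to be new. We prove it by writing down the function in square brackets in \eqref{resolvent formula}; the verification is the single line \eqref{key}. Letting $z\to x$ then gives \eqref{branch formula}. The identity also shows that the zeros of $\zd(t)$ in $\C_+$ do not depend on $t$.
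\end{Rq}

As in \cite{Ba24}, Theorem~\ref{th branches} leads to a pointwise bound.

\begin{corollary}[Maximum principle]\label{cor max}
If $u_0\in L^2_+\cap L^\infty$ and $t\in\R$, then
\[
\|\zd(t)\|_{L^\infty}\leq\|u_0\|_{L^\infty}\,.
\]
\end{corollary}

The only fact about \eqref{CM} that we import is Theorem~\ref{th KLV}, due to \cite{KLV23}, which is also the starting point of \cite{Ba24}. Otherwise we use textbook facts on harmonic functions and Hardy spaces \cite{Ga81}.

\medskip
\noindent\textbf{Related works.} \textit{The Calogero--Moser equation.} The only earlier proof of \eqref{branch formula} known to us is that of \cite{Ba24}. It starts with rational data, locates the complex roots of \eqref{char}, solves a linear system by Cramer's rule, and evaluates the resulting Cauchy and Vandermonde determinants. The non--real roots are then eliminated, and general data are reached by $C^1$ approximation of the branches and of the phase. The elimination step splits the logarithm of a rational function along $L^2_+\oplus L^2_-$, and it is the closest precursor of our argument. We show that such a splitting, made at the outset and for non--real $z$, replaces the whole algebraic computation. Inverting a Toeplitz operator by splitting the logarithm of its symbol is the classical method of Wiener and Hopf, see \cite{Kr58}.

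\textit{The KdV and Benjamin--Ono equations.} Weak zero--dispersion limits go back to the work of Lax and Levermore on KdV \cite{LL83}. For Benjamin--Ono, the limit is an alternating sum of Burgers branches. This was found by Miller and Xu \cite{MX11}, and proved for general data by G\'erard \cite{Ge23} using his explicit formula \cite{Ge22} and rational approximation. G\'erard also expressed the limit as an integral of $\Log(1+2tu_0(y)/(y-z))$, of which \eqref{closed formula} is a multiplicative counterpart. Chen \cite{Ch24} derived that expression without rational data, from a multilinear integral identity. See \cite{Ma25} for the circle, \cite{GH26} for the Benjamin--Ono hierarchy, and \cite{GGM26} for a survey.

\section{The resolvent formula for the zero dispersion limit}\label{sec2}

In this section we define $u^\eps$ and prove Theorem~\ref{th existence}. We write $\|\cdot\|$ for the $L^2$ norm and $\ps fg=\int_\R f\bar g$.

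For $v\in L^\infty$, the Toeplitz operator $T_vf=\Pi(vf)$ is bounded on $L^2_+$, with adjoint $T_{\bar v}$. On the domain $\Dom(X^*)=\{f\in L^2_+\,;\,\widehat f\in H^1(0,+\infty)\}$, one sets
\[
\widehat{X^*f}(\xi)=i\p_\xi\widehat f(\xi)\quad(\xi>0)\,,\qquad I_+(f)=\widehat f(0^+)\,.
\]
For $z\in\C_+$ the operator $X^*-z$ is invertible. Solving the equation $i\p_\xi\widehat f-z\widehat f=\widehat w$ gives the standard identities (see e.g.\ \cite[Section~1.2]{Ch24})
\begin{equation}\label{free resolvent}
(X^*-z)^{-1}w=\frac{w-w(z)}{y-z}=\Pi\Big(\frac{w}{y-z}\Big)\,,\qquad I_+\big((X^*-z)^{-1}w\big)=2\pi i\,w(z)\,,
\end{equation}
where $w\in L^2_+$ and $y$ is the variable on $\R$.

Given $\eps\geq0$, $t\in\R$ and $u_0\in L^2_+\cap L^\infty$, let
\[
A=X^*+2\eps tD\mp2t\,T_{u_0}T_{\bar u_0}\,.
\]
As usual, $X^*+2\eps tD$ stands for $\e^{i\eps tD^2}X^*\e^{-i\eps tD^2}$, with domain $\e^{i\eps tD^2}\Dom(X^*)$. The unitary factor does not affect $I_+$, and $T_{u_0}T_{\bar u_0}$ is bounded and self--adjoint. An integration by parts in $\xi$ therefore gives
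\begin{equation}\label{dissipation}
\im\ps{Af}{f}=-\frac1{4\pi}|I_+(f)|^2\,,\qquad f\in\Dom(A)\,.
\end{equation}
In particular $\|(A-z)f\|\geq\im z\,\|f\|$. For large $\im z$, a Neumann series shows that $A-z$ is invertible. By the last bound and connectedness, it is invertible for all $z\in\C_+$, with $\|(A-z)^{-1}\|\leq1/\im z$. We can thus define a holomorphic function of $z\in\C_+$ by
\begin{equation}\label{U}
U_\eps[u_0](t,z)=\frac1{2\pi i}\,I_+\big((A-z)^{-1}u_0\big)\,,\qquad\text{and set } u^\eps=U_\eps[u_0]\ \text{ for }\eps>0\,.
\end{equation}

We use the notion of solution of \cite{KLV23,Ba24}. A solution on an interval $J\ni0$ is called \emph{regular} if it lies in $C(J;H^k_+)$ for all $k$ and $xu(0)\in L^2$. A \emph{solution} is a function which, on each compact subinterval containing $0$, is a limit in $C_tL^2$ of regular solutions.

\begin{theorem}[\cite{KLV23}]\label{th KLV}
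Every regular solution of \eqref{CM} satisfies $u(t,z)=U_1[u(0)](t,z)$ for all $z\in\C_+$ and all times of existence.\footnote{There is no mass condition in this first assertion; see \cite[Section~4]{KLV23}, and \cite[Theorem~3.2]{HK24} for this formulation.} Every $u_0\in L^2_+$, with $\|u_0\|^2<2\pi$ in the focusing case, is the initial value of a unique global solution.
\end{theorem}

Everything else in this section follows from one lemma. Its proof is a routine argument for dissipative operators with a common core; related bounds and continuity properties appear in \cite{KLV23,Ch24}.

\begin{lemma}\label{lem continuity}
We have $U_\eps[u_0](t)\in L^2_+$ and $\|U_\eps[u_0](t)\|\leq\|u_0\|$. If $\eps_n\to\eps$ in $[0,+\infty)$, $t_n\to t$, and $u_0^n\in L^2_+\cap L^\infty$ tends to $u_0$ in $L^2$, then $U_{\eps_n}[u_0^n](t_n)\rightharpoonup U_\eps[u_0](t)$ weakly in $L^2$.
\end{lemma}

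\begin{proof}
For $v\in L^2_+$, identity \eqref{dissipation} with $f=(A-z)^{-1}v$ yields
\begin{equation}\label{majorant}
\pi\Big|\frac1{2\pi i}I_+\big((A-z)^{-1}v\big)\Big|^2\leq p(z):=\im\ps{(A-z)^{-1}v}{v}\leq\frac{\|v\|^2}{\im z}\,.
\end{equation}
The function $p$ is harmonic and nonnegative. By Herglotz's theorem,
\[
p(x+i\delta)=c\,\delta+\int_\R\frac{\delta\dd\mu(y)}{(y-x)^2+\delta^2}\,,\qquad c\geq0\,,\ \mu\geq0\,.
\]
Letting $\delta\to+\infty$ in $\delta\,p(i\delta)\leq\|v\|^2$ gives $c=0$ and $\mu(\R)\leq\|v\|^2$. Hence $\int_\R p(x+i\delta)\dd x\leq\pi\|v\|^2$ for all $\delta>0$, and the first claim follows from \eqref{majorant} with $v=u_0$.

In view of this bound, it suffices to prove the convergence at each point $z\in\C_+$. Let $A_n$ be the operator attached to $(\eps_n,t_n,u_0^n)$. The space
\[
\mathcal D=\{f\in L^2_+\,;\ \widehat f\in C^1_c([0,+\infty))\}
\]
is a core for $X^*$ and is preserved by every $\e^{isD^2}$, so it is a core for $A$ and for each $A_n$. Take $f\in\mathcal D$ with $\operatorname{supp}\widehat f\subseteq[0,R]$. For $v\in L^2_+$, the Fourier transform of $\Pi(\bar vf)$ is supported in $[0,R]$ and bounded by $\|v\|\|f\|$, whence $\|\Pi(\bar vf)\|_{L^\infty}\leq R\|v\|\|f\|$. So $v\mapsto v\,\Pi(\bar vf)$ is continuous on $L^2_+$, and $A_nf\to Af$.

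Now \eqref{majorant} for $A_n$, with $v=u_0^n-(A_n-z)f$, reads
\[
\Big|U_{\eps_n}[u_0^n](t_n,z)-\frac{I_+(f)}{2\pi i}\Big|\leq\frac{\|u_0^n-(A_n-z)f\|}{\sqrt{\pi\im z}}\,,
\]
and the same holds without the index $n$. Therefore
\[
\limsup_{n\to\infty}\big|U_{\eps_n}[u_0^n](t_n,z)-U_\eps[u_0](t,z)\big|\leq\frac{2\,\|u_0-(A-z)f\|}{\sqrt{\pi\im z}}\,.
\]
The right--hand side can be made arbitrarily small, since $(A-z)\mathcal D$ is dense in $L^2_+$.
\end{proof}

\begin{Rq}\label{Rq focusing}
A function $u$ solves the equation in \eqref{CMeps} exactly when $\eps^{-1/2}u(t/\eps,x)$ solves \eqref{CM}. By Theorem~\ref{th KLV}, regular solutions of \eqref{CMeps} are thus given by \eqref{U}. By Lemma~\ref{lem continuity}, \emph{every} solution with $u_0\in L^2_+\cap L^\infty$ equals $U_\eps[u_0]$ on its whole interval of existence, for either sign and any mass.

Note that the rescaled datum has mass $\|u_0\|^2/\eps$. In the focusing case, the condition $\|u_0\|^2<2\pi$ imposed in \cite{Ba24} therefore does not bring \eqref{CMeps} within the global theory when $\eps$ is small. The function whose limit is computed there is \eqref{U}, as it is here. We do not need the mass condition, and we make no claim that focusing solutions of \eqref{CMeps} are global.
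\end{Rq}

\begin{proof}[Proof of Theorem~\ref{th existence}]
By Lemma~\ref{lem continuity}, $u^\eps(t)\rightharpoonup\zd(t):=U_0[u_0](t)$, and the $L^2$ bound holds. If $t_n\to t$, the lemma also shows that $ZD_\pm[u_0^n](t_n)-\zd(t_n)\rightharpoonup0$, which gives the uniform weak convergence by compactness. Finally, for $\eps=0$,
\[
A-z=\big(\Id\mp2t\,T_{u_0}T_{\bar u_0}(X^*-z)^{-1}\big)(X^*-z)\,.
\]
So the first factor is invertible on $L^2_+$, and \eqref{resolvent formula} follows from \eqref{U} and \eqref{free resolvent}.
\end{proof}

\section{From the resolvent formula to the branches of the Burgers solution}\label{sec3}

We first establish \eqref{closed formula}, and then deduce Theorem~\ref{th branches} by letting $z$ tend to the real axis. Fix $t\in\R$ and set
\[
\tau=\mp2t\,,\qquad\gamma(y)=y+\tau|u_0(y)|^2\,.
\]
On $\{\im\zeta\leq0\}\setminus\{0\}$, let $\log\zeta$ be the continuous branch with imaginary part in $[-\pi,0]$. For $z\in\C_+$ and $y\in\R$, the logarithm appearing in \eqref{closed formula} is
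\begin{equation}\label{Lambda}
\Lambda_z(y)=\log(\gamma(y)-z)-\log(y-z)=\int_0^{\tau|u_0(y)|^2}\frac{\mathrm{d}r}{y+r-z}\,.
\end{equation}
It belongs to $L^2(\R)$, because $|\Lambda_z|\leq|\tau||u_0|^2/\im z$. By \eqref{Cauchy}, identity \eqref{closed formula} can be stated as follows.

\begin{prop}\label{prop closed}
For all $u_0\in L^2_+\cap L^\infty$ and $z\in\C_+$,
\begin{equation}\label{closed short}
\zd(t,z)=u_0(z)\,\e^{-\Pi\Lambda_z(z)}\,.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $u_0\in H^1_+$. Then $\Lambda_z\in H^1(\R)$, since
\[
\Lambda_z'=\frac{\tau}{\gamma-z}\Big((|u_0|^2)'-\frac{|u_0|^2}{y-z}\Big)\in L^2(\R)\,.
\]
Write $\Lambda_z=\alpha+\beta$ with $\alpha=\Pi\Lambda_z\in H^1_+$ and $\beta\in H^1_-$. As $H^1_+$ and $H^1_-$ are Banach algebras, we have $1-\e^{-\alpha}\in H^1_+$ and $\e^{\beta}-1\in H^1_-$. Define
\[
w=u_0\,\e^{-\alpha}\in L^2_+\,.
\]
Since $\e^{\alpha+\beta}=1+\tau|u_0|^2/(y-z)$,
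\begin{equation}\label{key}
\frac{\tau\,\bar u_0\,w}{y-z}=(\e^{\alpha+\beta}-1)\,\e^{-\alpha}=(1-\e^{-\alpha})+(\e^{\beta}-1)\,.
\end{equation}
Multiplication by $\bar u_0$ preserves $L^2_-$, so $T_{\bar u_0}\Pi h=\Pi(\bar u_0h)$ for all $h\in L^2$. Applying $\Pi$ to \eqref{key} and using \eqref{free resolvent}, we find
\[
\tau\,T_{\bar u_0}(X^*-z)^{-1}w=1-\e^{-\alpha}\,.
\]
After multiplication by $u_0$, this becomes $w+\tau\,T_{u_0}T_{\bar u_0}(X^*-z)^{-1}w=u_0$. Hence \eqref{resolvent formula} gives $\zd(t,z)=w(z)$, which is \eqref{closed short}.

For general $u_0$, the functions $u_0^n=u_0(\cdot+i/n)\in H^1_+$ are bounded by $\|u_0\|_{L^\infty}$ and tend to $u_0$ in $L^2$. Thus $|u_0^n|^2\to|u_0|^2$ in $L^2$, and by \eqref{Lambda} the corresponding functions $\Lambda_z^n$ tend to $\Lambda_z$ in $L^2$. So the right--hand side of \eqref{closed short} passes to the limit. The left--hand side does too, by Theorem~\ref{th existence}.
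\end{proof}

Assume now that $|u_0|^2\in C^1$. Theorem~\ref{th branches} is trivial if $t=0$ or $u_0=0$, so we exclude these cases.

\begin{lemma}\label{lem roots}
For almost every $x\in\R$, we have $u_0(x)\neq0$, the function $\gamma-x$ has an odd number of zeros $y_0<\dots<y_{2\ell}$, all simple, and
\begin{equation}\label{x-yk}
x-y_k=\tau|u_0(y_k)|^2\neq0\,,\qquad k=0,\dots,2\ell\,.
\end{equation}
\end{lemma}

\begin{proof}
A nonzero element of $L^2_+$ vanishes only on a null set, and the critical values of $\gamma$ form a null set by Sard's theorem. Take $x$ outside both sets. The zeros of $\gamma-x$ are simple, and they form a compact set because $\gamma(y)-y$ is bounded. So there are finitely many. The function $\gamma-x$ changes sign at each of them and runs from $-\infty$ to $+\infty$, so their number is odd. Lastly, $y_k\neq x$ because $\gamma(x)\neq x$.
\end{proof}

\begin{lemma}\label{lem boundary}
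For $x$ as in Lemma~\ref{lem roots}, put
\[
b(y)=\log|\gamma(y)-x|-\sum_{k=0}^{2\ell}(-1)^k\log|y-y_k|\,.
\]
Then, with an absolutely convergent integral,
\[
\lim_{\delta\to0^+}\Pi\Lambda_{x+i\delta}(x+i\delta)=\frac{b(x)}2+\frac1{2\pi i}\int_0^{+\infty}\frac{b(x+s)-b(x-s)}{s}\dd s\,.
\]
\end{lemma}

\begin{proof}
For $0\leq\delta\leq1$, let
\[
b_\delta(y)=\log(\gamma(y)-x-i\delta)-\sum_{k=0}^{2\ell}(-1)^k\log(y-y_k-i\delta)\,.
\]
Away from the points $y_k$, we have $b_\delta\to b_0$ pointwise as $\delta\to0^+$. Moreover $b_0=b$. Indeed, as $y$ increases through $y_k$, the imaginary parts of $\log(\gamma(y)-x)$ and of $(-1)^k\log(y-y_k)$ both jump by $(-1)^k\pi$. So $\im b_0$ is constant, and it vanishes for $y>y_{2\ell}$.

Let $z=x+i\delta$ with $\delta>0$. Since $\sum_k(-1)^k=1$,
\[
b_\delta(y)-\Lambda_z(y)=\sum_{k=0}^{2\ell}(-1)^k\big[\log(y-z)-\log(y-y_k-i\delta)\big]\,.
\]
This function is holomorphic for $\im y<\delta$ and is $O(1/|y|)$ at infinity there, so it lies in $L^2_-$. Hence $\Pi\Lambda_z=\Pi b_\delta$. Writing $y=x+s$ in \eqref{Cauchy}, we obtain
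\begin{multline}\label{Plemelj}
\Pi\Lambda_z(z)=\frac{b_\delta(x)}2+\frac1{2\pi}\int_\R\frac{\delta}{s^2+\delta^2}\big(b_\delta(x+s)-b_\delta(x)\big)\dd s\\
+\frac1{2\pi i}\int_0^{+\infty}\frac{s}{s^2+\delta^2}\big(b_\delta(x+s)-b_\delta(x-s)\big)\dd s\,.
\end{multline}
The two kernels are bounded by $\min(|s|^{-1},s^{-2})$ and by $s^{-1}$, respectively. In addition, uniformly in $\delta\in[0,1]$:
\begin{itemize}
\item $b_\delta$ is bounded and Lipschitz near $x$, because $\gamma\in C^1$, $\gamma(x)\neq x$ and $y_k\neq x$;
\item $|b_\delta(y)|\leq C+2\sum_k\big|\log|y-y_k|\big|$ on bounded sets, because the zeros are simple;
\item $|b_\delta(y)|\leq C/|y|$ for large $|y|$, because $\gamma(y)-y$ is bounded and $\sum_k(-1)^k=1$.
\end{itemize}
Dominated convergence therefore applies to both integrals in \eqref{Plemelj}. The first tends to $0$, and the second tends to the stated integral.
\end{proof}

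\begin{proof}[Proof of Theorem~\ref{th branches}]
Functions of $L^2_+$ are almost everywhere the vertical limits of their extensions. So Proposition~\ref{prop closed} and Lemmas~\ref{lem roots} and~\ref{lem boundary} give, for almost every $x$,
\begin{equation}\label{almost}
\zd(t,x)=u_0(x)\,\e^{-b(x)/2}\,\e^{i\theta}\,,\qquad\theta=\frac1{2\pi}\int_0^{+\infty}\frac{b(x+s)-b(x-s)}{s}\dd s\,.
\end{equation}

\textit{The modulus.} Insert $\gamma(x)-x=\tau|u_0(x)|^2$ and \eqref{x-yk} in the definition of $b(x)$. The terms $\log|\tau|$ cancel, and we are left with
\[
|u_0(x)|\,\e^{-b(x)/2}=\prod_{k=0}^{2\ell}|u_0(y_k)|^{(-1)^k}\,.
\]

\textit{The phase.} The function $g(y)=(\gamma(y)-x)/\prod_k(y-y_k)$ is positive, and
\[
b(y)=\log g(y)+2\sum_{k\text{ odd}}\log|y-y_k|\,.
\]
For real $c\neq0$, scaling and the substitution $s\mapsto1/s$ give
\[
\int_0^{+\infty}\log\Big|\frac{c+s}{c-s}\Big|\frac{\mathrm{d}s}s=2\sgn c\int_0^1\log\frac{1+s}{1-s}\,\frac{\mathrm{d}s}s=\sum_{n\geq0}\frac{4\sgn c}{(2n+1)^2}=\frac{\pi^2}2\sgn c\,,
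\]
and the integrand has constant sign. By \eqref{x-yk}, $c=x-y_k$ has the sign of $\tau$. Each of the $\ell$ odd indices thus contributes $\frac\pi2\sgn\tau$ to $\theta$. The remaining contribution,
\[
\frac1{2\pi}\int_0^{+\infty}\log\frac{g(x+s)}{g(x-s)}\,\frac{\mathrm{d}s}s\,,
\]
converges absolutely by subtraction, and it is exactly $\varphi(t,x)-\arg u_0(x)$. Consequently
\[
\e^{i\arg u_0(x)}\,\e^{i\theta}=\e^{i\varphi(t,x)}\,(i\sgn\tau)^\ell\,.
\]
Since $\sgn\tau=\mp|t|/t$, formula \eqref{almost} is \eqref{branch formula}.
\end{proof}

For completeness, we end with Badreddine's derivation of the maximum principle.

\begin{proof}[Proof of Corollary~\ref{cor max}]
We may assume $t\neq0$ and $u_0\neq0$. If $|u_0|^2\in C^1$, then \eqref{x-yk} shows that $k\mapsto|u_0(y_k)|$ is monotone. Pairing consecutive factors in \eqref{branch formula}, we get, almost everywhere,
\[
|\zd(t,x)|\leq\max\big(|u_0(y_0)|,|u_0(y_{2\ell})|\big)\leq\|u_0\|_{L^\infty}\,.
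\]
In general, apply this to the smooth data $u_0(\cdot+i/n)$, which are bounded by $\|u_0\|_{L^\infty}$. Weak $L^2$ limits preserve the bound, so Theorem~\ref{th existence} concludes the proof.
\end{proof}

\begin{thebibliography}{GGM26}

\bibitem[Ba24]{Ba24}
\texttt{R.~Badreddine.}
\newblock Zero dispersion limit of the Calogero--Moser derivative NLS equation.
\newblock {\em arXiv:2403.00119} (2024). Our references are to this preprint.

\bibitem[Ch24]{Ch24}
\texttt{X.~Chen.}
\newblock Explicit formula for the Benjamin--Ono equation with square integrable and real valued initial data and applications to the zero dispersion limit.
\newblock {\em arXiv:2402.12898} (2024).

\bibitem[Ga81]{Ga81}
\texttt{J.~B.~Garnett.}
\newblock {\em Bounded analytic functions.}
\newblock Academic Press (1981).

\bibitem[GGM26]{GGM26}
\texttt{L.~Gassot, P.~G\'erard and P.~D.~Miller.}
\newblock An explicit formula for the solution of the Benjamin--Ono equation and its applications.
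\newblock {\em arXiv:2610.00770} (2026).

\bibitem[Ge22]{Ge22}
\texttt{P.~G\'erard.}
\newblock An explicit formula for the Benjamin--Ono equation.
\newblock {\em Tunisian J. Math.} 5 (2023), 593--603.

\bibitem[Ge23]{Ge23}
\texttt{P.~G\'erard.}
\newblock The zero dispersion limit for the Benjamin--Ono equation on the line.
\newblock {\em arXiv:2307.12768} (2023).

\bibitem[GH26]{GH26}
\texttt{P.~G\'erard and J.~He.}
\newblock An explicit formula for the Benjamin--Ono hierarchy with applications to traveling waves and zero--dispersion limits.
\newblock {\em arXiv:2604.20464} (2026).

\bibitem[GL22]{GL22}
\texttt{P.~G\'erard and E.~Lenzmann.}
\newblock The Calogero--Moser derivative nonlinear Schr\"odinger equation.
\newblock {\em Comm. Pure Appl. Math.} (2024), doi:10.1002/cpa.22203.

\bibitem[HK24]{HK24}
\texttt{J.~Hogan and M.~Kowalski.}
\newblock Turbulent threshold for continuum Calogero--Moser models.
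\newblock {\em arXiv:2401.16609} (2024).

\bibitem[KLV23]{KLV23}
\texttt{R.~Killip, T.~Laurens and M.~Vi\c{s}an.}
\newblock Scaling--critical well--posedness for continuum Calogero--Moser models on the line.
\newblock {\em Comm. Amer. Math. Soc.} 5 (2025), 284--320; arXiv:2311.12334.

\bibitem[KKK24]{KKK24}
\texttt{K.~Kim, T.~Kim and S.~Kwon.}
\newblock Construction of smooth chiral finite--time blow--up solutions to Calogero--Moser derivative nonlinear Schr\"odinger equation.
\newblock {\em arXiv:2404.09603} (2024).

\bibitem[Kr58]{Kr58}
\texttt{M.~G.~Krein.}
\newblock Integral equations on a half--line with kernel depending upon the difference of the arguments.
\newblock {\em Uspekhi Mat. Nauk} 13 (1958), no.~5, 3--120.

\bibitem[LL83]{LL83}
\texttt{P.~D.~Lax and C.~D.~Levermore.}
\newblock The small dispersion limit of the Korteweg--de Vries equation.~I.
\newblock {\em Comm. Pure Appl. Math.} 36 (1983), 253--290.

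\bibitem[Ma25]{Ma25}
\texttt{O.~M{\ae}hlen.}
\newblock The zero--dispersion limit for the Benjamin--Ono equation on the circle.
\newblock {\em arXiv:2509.14134} (2025).

\bibitem[MX11]{MX11}
\texttt{P.~D.~Miller and Z.~Xu.}
\newblock On the zero--dispersion limit of the Benjamin--Ono Cauchy problem for positive initial data.
\newblock {\em Comm. Pure Appl. Math.} 64 (2011), 205--270.

\bibitem[Pe95]{Pe95}
\texttt{D.~E.~Pelinovsky.}
\newblock Intermediate nonlinear Schr\"odinger equation for internal waves in a fluid of finite depth.
\newblock {\em Phys. Lett. A} 197 (1995), 401--406.

\end{thebibliography}

\end{document}
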